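\documentclass[aps,eqsecnum,prd,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bff}{\mathbf{f}}

\begin{document}

\title{Sharp limits on the weak value of dwell time for driven dissipative quantum systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The weak value of the dwell time is studied for a spin-$\frac12$ system with dephasing rate $\Gamma$, under arbitrary driving, arbitrary further Markovian dissipation and arbitrary pre- and post-selection. For an experiment of duration $T$ that succeeds with probability $p$, it is shown to lie within $(1-p)/2\Gamma$ of the interval $[0,T]$ in the complex plane. This bound is optimal for every $p$. At zero temperature a vanishing dwell time is always possible, while at positive temperature it is impossible beyond an explicit duration. With $d\geq3$ levels and unital dynamics, the most negative dwell time has magnitude of order $\sqrt{dT/\Gamma}$. With unrestricted dimension, its exact asymptotic dependence on $p$ is obtained.
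\end{abstract}

\maketitle

\section{Introduction}

Recent experiments have measured the time that a post-selected quantum system spends in a given region. A Larmor clock has timed atoms inside an optical barrier \cite{Ramos}, and photons transmitted through an atom cloud have been found to spend a negative time as atomic excitations \cite{Thompson,Angulo}. Such times are weak values \cite{AAV,Steinberg} and need not lie between zero and the duration $T$ of the experiment. In a closed system they can be arbitrarily short \cite{AER}. Like other weak values \cite{Pang}, they can also grow as $p^{-1/2}$ when the post-selection probability $p$ is small.

Bhattacharya and Roy \cite{BR} asked what an environment does to these anomalies. They combined the weak survival probability of Davies \cite{Davies} with the retarded Schr\"odinger equation of Caldirola and Montaldi \cite{CM}. For an undriven spin with a particular selection they found a positive dwell time, and they concluded that dissipation prevents zero time tunneling. Temperature was included in \cite{Bhatt}. Other work has shown how given noise models reduce anomalous weak values \cite{Shikano,Thomas,Zhu,Ferraz}, and has computed time averaged conditional signals for given drives \cite{Franquet}. The speed limits of \cite{Grabarits} apply to general open dynamics, but they concern the rate of change of an instantaneous weak value and carry a factor $1/p$. The closest result we know that is uniform in the control comes from metrology. Zhou \cite{Zhou} proved that the frequency sensitivity of one dephasing qubit stays bounded in time under unital controls. This sensitivity is the imaginary part of the dwell time multiplied by $2p$, so the result says nothing about the real part or about rare post-selections.

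The aim of this paper is to find which dwell times dissipation allows when the drive and both selections are arbitrary. Our main result, equation (\ref{main}), is that the dwell time of a spin-$\frac12$ with dephasing rate $\Gamma$ lies within $(1-p)/2\Gamma$ of $[0,T]$, and that this is optimal for every $p$. The bound is independent of $T$ and stays finite as $p\to0$. It gives a form of the conclusion of \cite{BR} that is valid for all drives and selections at positive temperature, equation (\ref{thermal}). For larger systems we prove a bound in terms of the dimension, equation (\ref{dim}), which for unital dynamics is optimal up to a constant factor. We also prove a bound in terms of $p$, equation (\ref{prob}), which is asymptotically exact.

Section II defines the dwell time of an open system. Section III treats the time dependent weak values of a two state system, and section IV derives the limits on its dwell time. Section V deals with systems of many levels, and section VI contains concluding remarks.

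\section{Dwell time and weak measurement in an open system}

Consider a system of finite dimension $d$, with $\hbar=1$. Let $P$ be the projector onto the barrier region and let $Q=1-P$. An environment that distinguishes the inside from the outside destroys the coherence between them. With $\cD[L]\rho=L\rho L^\dagger-\frac12\{L^\dagger L,\rho\}$, we take
\beq\label{master}
\dot\rho=\cL_t\rho+2\Gamma\,\cD[P]\rho=\cL_t\rho-\Gamma(P\rho Q+Q\rho P),\qquad \Gamma>0 .
\eeq
Here $\cL_t$ is any Lindblad generator that is integrable in $t$. It contains the Hamiltonian $H(t)$ and all further dissipation. Instantaneous unitary pulses are also allowed. The dynamics is called unital if $\cL_t1=0$, which is the case when $\cL_t$ is purely Hamiltonian.

The dephasing term is the trace preserving counterpart of the dissipation in \cite{BR}. Write the retarded equation for the density matrix \cite{Bonifacio}, $[\rho(t)-\rho(t-\delta)]/\delta=-i[H,\rho(t)]$, for a spin with level splitting $eB/m$. The populations are then constant. To leading order in $\delta$ the coherence decays at the rate $e^2B^2\delta/2m^2$, which is the decay constant of \cite{BR}.

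The system is prepared in any state $\rho(0)$ and is post-selected at time $T$ by any operator $0\leq E(T)\leq1$. Bath modes that take part in the post-selection must be counted as part of the system. Let $E(t)$ evolve backward under the adjoint of (\ref{master}). The success probability $p=\tr E(t)\rho(t)$ is then independent of $t$, and we assume $p>0$. The weak value of the dwell time is \cite{Steinberg,Wiseman,Gammelmark,Thompson}
\beq\label{tau}
\tau_w=\frac1p\int_0^T\tr[E(t)P\rho(t)]\,dt .
\eeq
Its real part is the mean reading of a clock that runs, weakly coupled, while the system is inside. Its imaginary part is the back action of the clock \cite{Buttiker,Dressel}. Adding a small constant potential $VP$ to the Hamiltonian gives
\beq\label{imag}
\partial_Vp=2p\,\im\tau_w .
\eeq
We measure the anomaly by the distance from the classical interval,
\beq
X=\min_{0\leq\tau\leq T}|\tau_w-\tau| .
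\eeq
In particular $-X\leq\re\tau_w\leq T+X$ and $|\im\tau_w|\leq X$.

Two descriptions of (\ref{master}) will be used. For upper bounds, divide $[0,T]$ into short slots. Replace the evolution in each slot by pure dephasing, followed by an instantaneous channel $\Phi$ equal to the propagator of $\cL_t$ over that slot. By the Lie--Trotter formula, $p$ and $\tau_w$ converge to their true values as the slots shrink. It is therefore enough to prove bounds when periods of pure dephasing alternate with instantaneous channels. Across a channel,
\beq
\rho(t+)=\Phi\rho(t-),\qquad E(t-)=\Phi^\dagger E(t+).
\eeq

For examples, note that dephasing is the average over a random potential $\dot\varphi(t)P$, where $\varphi$ is a Brownian motion of variance $2\Gamma t$. Suppose that $\cL_t$ is Hamiltonian and that both selections are pure. If $a$ is the transition amplitude for one realization of the noise, then
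\beq\label{noise}
p=\langle|a|^2\rangle,\qquad \tau_w=\frac{\langle a^*\,i\partial_Va\rangle}{\langle|a|^2\rangle},
\eeq
where the brackets denote the noise average.

\section{Time dependent weak values of a driven two state system}

Let $d=2$ and $P=|1\rangle\langle1|$. We begin with the case treated in \cite{BR}. The integral that defines the dwell time there, with decay constant $\gamma$, is
\beq
\int_0^Te^{-\gamma t}\,\frac{1-e^{-2\gamma(T-t)}}{1-e^{-2\gamma T}}\,dt
=\int_0^T\frac{\sinh\gamma(T-t)}{\sinh\gamma T}\,dt=\frac1\gamma\tanh\frac{\gamma T}2 .
\eeq
The $\coth$ printed in \cite{BR} should thus be a $\tanh$. The corrected value tends to $T/2$ as $\gamma\to0$, so its positivity is not by itself an effect of dissipation.

In fact no amount of dissipation excludes a zero dwell time at zero temperature. Take $\cL_t=\gamma_1\cD[|0\rangle\langle1|]$, in the frame that rotates with the spin. Pre-select $(\psi_0,\psi_1)$ and post-select $(\chi_0,-\chi_1)$, with all four numbers positive. Solving (\ref{master}) gives
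\beq\label{zero}
p\tau_w=\psi_1^2\left[\chi_1^2Te^{-\gamma_1T}+\chi_0^2\int_0^T(e^{-\gamma_1t}-e^{-\gamma_1T})\,dt\right]
-\psi_0\psi_1\chi_0\chi_1Te^{-(\Gamma+\gamma_1/2)T}.
\eeq
This is negative for small $\psi_1$ and positive for small $\psi_0$. It vanishes in between, with $p>0$, whatever the values of $\gamma_1$, $\Gamma$ and $T$.

We now turn to a general $\cL_t$. The weak value of $P$ at time $t$ is
\beq\label{split}
P_w(t)=\frac{\rho_{11}E_{11}}p+\frac{\rho_{10}E_{01}}p .
\eeq
The first term is nonnegative. To control the second, define
\beq
\Psi(t)=\max_{0\leq\sigma\leq\rho(t)}\tr[(E(t)-p)\sigma].
\eeq
This is half the trace distance between $\sqrt\rho E\sqrt\rho$ and $p\rho$. It has three properties.

First, it is bounded. The choice $\sigma=0$ shows that $\Psi\geq0$, and $E-p\leq(1-p)E$ shows that $\Psi\leq p(1-p)$.

Second, no channel decreases it. If $0\leq\sigma\leq\rho(t-)$, then $0\leq\Phi\sigma\leq\rho(t+)$. Since $\Phi$ preserves the trace, $\tr[(E(t+)-p)\Phi\sigma]=\tr[(E(t-)-p)\sigma]$.

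Third, dephasing increases it by a definite amount. Every admissible $\sigma$ is $\sqrt\rho M\sqrt\rho$ with $0\leq M\leq1$. Hence $\Psi$ is the larger eigenvalue of the traceless $2\times2$ matrix $\sqrt\rho(E-p)\sqrt\rho$, and
\beq
\Psi=\sqrt{uv},\qquad u=\det\rho\geq0,\qquad v=-\det(E-p)\geq0 .
\eeq
Here $v\geq0$ because $p$ lies between the eigenvalues of $E$. During pure dephasing the diagonal entries are constant, while $\dot\rho_{10}=-\Gamma\rho_{10}$ and $\dot E_{01}=\Gamma E_{01}$. Therefore
\beq
\dot u=2\Gamma|\rho_{10}|^2,\qquad \dot v=2\Gamma|E_{01}|^2 .
\eeq
Let $\delta u$ and $\delta v$ be the increments over one dephasing period. Two applications of the Cauchy--Schwarz inequality give
\beq
\sqrt{(u+\delta u)(v+\delta v)}-\sqrt{uv}\;\geq\;\sqrt{\delta u\,\delta v}\;\geq\;2\Gamma\int|\rho_{10}E_{01}|\,dt ,
\eeq
where the integral runs over that period. Summing over the periods and using the first two properties, we obtain
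\beq\label{coh}
\int_0^T|\rho_{10}E_{01}|\,dt\leq\frac{p(1-p)}{2\Gamma}.
\eeq

\section{Derivation of the limits on dwell time in a dissipative environment}

Put $\zeta=p^{-1}\int_0^T\rho_{10}E_{01}\,dt$. Equation (\ref{split}) and its counterpart for $Q$ give
\beq
\im\tau_w=\im\zeta,\qquad \re\tau_w\geq\re\zeta,\qquad T-\re\tau_w\geq\re\zeta .
\eeq
The distance of $\re\tau_w$ from $[0,T]$ is thus at most $|\re\zeta|$, and so $X\leq|\zeta|$. Together with (\ref{coh}), this gives the main result. \emph{For a spin-$\frac12$ obeying (\ref{master}), with any $\cL_t$, any duration and any pre- and post-selection,}
\beq\label{main}
X\leq\frac{1-p}{2\Gamma}.
\eeq

We next show that this bound is optimal, even without further dissipation. Introduce Bloch vectors by $\rho=(1+\br\cdot\boldsymbol\sigma)/2$ and $E=(1+\bff\cdot\boldsymbol\sigma)/2$, with $P=(1-\sigma_z)/2$. For $H=\boldsymbol\Omega(t)\cdot\boldsymbol\sigma/2$ they obey
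\beq\label{bloch}
\dot\br=\boldsymbol\Omega\times\br-\Gamma\br_\perp,\qquad
\dot\bff=\boldsymbol\Omega\times\bff+\Gamma\bff_\perp,\qquad
\br\cdot\bff=k\equiv2p-1 ,
\eeq
where $\perp$ denotes the part in the $xy$ plane. Conversely, take a curve of linearly independent pairs $(\br,\bff)$ with constant $\br\cdot\bff$ and
\beq\label{gram}
\frac{d}{dt}|\br|^2=-2\Gamma|\br_\perp|^2,\qquad \frac{d}{dt}|\bff|^2=2\Gamma|\bff_\perp|^2 .
\eeq
The velocities $\dot\br+\Gamma\br_\perp$ and $\dot\bff-\Gamma\bff_\perp$ preserve all scalar products of the pair. They are therefore generated by a unique rotation vector $\boldsymbol\Omega(t)$, and the curve solves (\ref{bloch}).

Fix $0<p<1$. For a real parameter $D$ with $|D|<1-k^2$, set
\beq
s=\frac{1+k^2-\sqrt{D^2+4k^2}}2>0,\qquad f_z+ir_z=\sqrt{D+2ik},
\eeq
and take $\br=(\sqrt s,0,r_z)$ and $\bff=(0,-\sqrt s,f_z)$. These vectors are linearly independent, and
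\beq
\br\cdot\bff=k,\qquad |\br|^2=\frac{1+k^2-D}2<1,\qquad |\bff|^2=\frac{1+k^2+D}2<1 .
\eeq
Equations (\ref{gram}) hold if $\dot D=4\Gamma s$. Let $D$ run from $-D_0$ to $D_0<1-k^2$, which takes a finite time. The required field is smooth, apart from one integrable inverse square root singularity when $k=0$. Since $\rho_{10}E_{01}=is/4$,
\beq
\im\tau_w=\frac1{4p}\int_0^Ts\,dt=\frac{D_0}{8\Gamma p}\;\longrightarrow\;\frac{1-p}{2\Gamma}
\qquad\text{as } D_0\to1-k^2=4p(1-p).
\eeq
\emph{Hence, for every $0<p<1$, the supremum of $X$ over drives, durations and selections is exactly $(1-p)/2\Gamma$.}

By (\ref{imag}), it also follows that $|\partial_Vp|\leq p(1-p)/\Gamma$. The Fisher information $(\partial_Vp)^2/[p(1-p)]$ of a single run therefore has supremum $1/4\Gamma^2$. For the model (\ref{master}) this gives the exact constant in Zhou's bound \cite{Zhou} and removes the restriction to unital controls. The value is $e^2/4\approx1.85$ times the Ramsey optimum. Gains over the Ramsey protocol were reported in \cite{Hecht}, and a factor $1.60$ was found numerically in \cite{Tamer}.

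The constant in (\ref{main}) cannot be reduced for the real part either. Take a static tunneling term $H=\epsilon\sigma_x$ and select $|0\rangle$ at both ends. To first order, (\ref{bloch}) gives $r_y=-(2\epsilon/\Gamma)(1-e^{-\Gamma t})$ and $f_y=(2\epsilon/\Gamma)(1-e^{-\Gamma(T-t)})$. Up to terms of order $\epsilon^4$,
\beq
1-p=\frac{2\epsilon^2}\Gamma\int_0^T(1-e^{-\Gamma t})\,dt,\qquad
\tau_w=-\frac{\epsilon^2}{\Gamma^2}\int_0^T(1-e^{-\Gamma t})(1-e^{-\Gamma(T-t)})\,dt .
\eeq
Letting $\epsilon\to0$ and then $T\to\infty$, we find $\tau_w/(1-p)\to-1/2\Gamma$.

For unital dynamics and $p<\frac12$ the real part obeys a stronger bound. Both $p$ and $p\tau_w$ are linear in $E(T)$, and $\tr EP\rho=0$ whenever $\tr E\rho=0$. So we may take $E(T)$ to be a projector of rank one, and then $\tr E(t)=1$ throughout. As in \cite{Zhou}, we use the fact that unital channels do not lengthen Bloch vectors. By (\ref{gram}),
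\beq\label{budget}
2\Gamma\int_0^T|\br_\perp|^2dt\leq1-|\br(T)|^2\leq1-k^2,
\eeq
and the same bound holds for $\bff_\perp$. Put $h=-4\re\tr EP\rho=r_z+f_z-1-k$. Then
\beq
h+1-f_z=\br\cdot(\hat{\mathbf z}-\bff)\leq|\hat{\mathbf z}-\bff| .
\eeq
If $h>0$, squaring gives $h^2+2h(1-f_z)\leq|\bff_\perp|^2$. Adding the same inequality with $\br$ and $\bff$ exchanged gives $2h(1-k)\leq|\br_\perp|^2+|\bff_\perp|^2$, which is also true for $h\leq0$. With (\ref{budget}) this yields $\int_0^T h\,dt\leq p/\Gamma$. The same argument applies to $Q$, so that \emph{for unital dynamics}
\beq\label{quarter}
-\frac1{4\Gamma}\leq\re\tau_w\leq T+\frac1{4\Gamma}.
\eeq

A rare post-selection comes within a factor $5/3$ of this. Measure time from the middle of the experiment and select $|0\rangle$ at both ends. Apply the pulse $\sigma_x$ at $t=0$, together with a weak drive $\epsilon\nu(t)\sigma_x$. A path that the weak drive flips at time $t$ spends a time $|t|$ inside. As $\epsilon\to0$, equation (\ref{noise}) gives
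\beq
\tau_w\to\frac{\iint|t|\,\nu(t)\nu(t')e^{-\Gamma|t-t'|}\,dt\,dt'}{\iint\nu(t)\nu(t')e^{-\Gamma|t-t'|}\,dt\,dt'} .
\eeq
Choose $\nu(t)=4\delta(t)-3\Gamma e^{-2\Gamma|t|}$ and let $T\to\infty$. Then $\int\nu(t')e^{-\Gamma|t-t'|}dt'=2e^{-2\Gamma|t|}$. The denominator is $5$ and the numerator is $-3/4\Gamma$, so $\tau_w\to-3/20\Gamma$.

We can now return to zero time tunneling. Let the spin also exchange energy with a thermal bath,
\beq
\cL_t=-i[H(t),\,\cdot\,]+\gamma_1q\,\cD[|1\rangle\langle0|]+\gamma_1(1-q)\,\cD[|0\rangle\langle1|],
\eeq
where $0<q\leq\frac12$ is the equilibrium population of $|1\rangle$. Take any orthonormal basis, and let one of its vectors have weight $x$ on $|1\rangle$. The dissipative transition rate into that vector from the other one is
\beq
w(x)=\gamma_1qx^2+\gamma_1(1-q)(1-x)^2+2\Gamma x(1-x),
\eeq
and the reverse rate is $w(1-x)$. Their sum $\Sigma$ satisfies $\Sigma\geq\gamma_1/2$, and each of the two rates is at least $q\Sigma$.

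Let $\lambda$ be the smaller eigenvalue of $\rho$, and let $\mu\leq p\leq\mu'$ be the eigenvalues of $E$. The Hamiltonian changes none of them. Whenever $\lambda<q$ and $\mu<p$ respectively, the eigenvalues are simple, and first order perturbation theory gives
\beq
\dot\lambda\geq\Sigma(q-\lambda)\geq\frac{\gamma_1}2(q-\lambda),\qquad
-\dot\mu\geq\frac{q\gamma_1}2(\mu'-\mu)\geq\frac{q\gamma_1}2(p-\mu).
\eeq
Integrating from $\lambda(0)\geq0$ and $\mu(T)\geq0$, we get
\beq
\frac{\rho_{11}E_{11}}p\geq\frac{\lambda\mu}p\geq q\left(1-e^{-\gamma_1t/2}\right)\left(1-e^{-q\gamma_1(T-t)/2}\right).
\eeq
The time integral of the right side is at least $qT-2(q+1)/\gamma_1$. Equations (\ref{split}) and (\ref{coh}) then show that \emph{for every drive and every pre- and post-selection}
\beq\label{thermal}
\re\tau_w\geq qT-\frac3{\gamma_1}-\frac{1-p}{2\Gamma}.
\eeq
A zero or negative dwell time is therefore impossible once $qT>3/\gamma_1+1/2\Gamma$. The slope $q$ is optimal, since an undriven spin in equilibrium, with no post-selection, has $\tau_w=qT$. By (\ref{zero}), no such duration exists for $q=0$.

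\section{Dwell time of a system with many levels}

The argument of section III used a determinant identity that is special to two levels. For general $d$ we use the parallel sum $A:B=(A^{-1}+B^{-1})^{-1}$ of positive definite matrices \cite{AD}. It is monotone in both arguments and homogeneous of degree one. It also satisfies $\Phi(A:B)\leq\Phi A:\Phi B$ for every positive linear map $\Phi$ that preserves positive definiteness \cite{Ando}.

By continuity we may assume $\rho(0)>0$, and then $\rho(t)>0$ throughout. Let $\lambda_i$ be the eigenvalues of $\rho$. On two copies of the system put $A=\rho\otimes1$ and $B=1\otimes\rho$, and define
\beq\label{U}
U(\rho)=\tr_2(A:B)=\sum_{k=1}^d\frac{\lambda_k\rho}{\lambda_k+\rho},\qquad
\frac12\rho\leq U(\rho)\leq\Big(d-\frac12\Big)\rho .
\eeq
The bounds hold because, on the $j$th eigenvector, the term $k=j$ equals $\lambda_j/2$ and every other term lies in $[0,\lambda_j]$. The role of $\Psi$ will be played by $\tr EU(\rho)$, which is confined to an interval of length $(d-1)p$.

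Consider first a channel $\Phi$, and let $c=\|\Phi1\|\geq1$. Applying the inequality of \cite{Ando} to $\Phi\otimes\Phi$ gives
\beq
(\Phi\otimes\Phi)(A:B)\leq(\Phi\rho\otimes\Phi1):(\Phi1\otimes\Phi\rho)\leq c\,[(\Phi\rho\otimes1):(1\otimes\Phi\rho)] .
\eeq
The partial trace of this is $\Phi U(\rho)\leq c\,U(\Phi\rho)$. So $\tr EU$ drops by at most $(c-1)dp$ across the channel. By positivity of the evolution, $\ln c$ is at most the integral over the slot of the largest eigenvalue of $\cL_t1$. As the slots shrink, the total drop is therefore at most $dp\Lambda$, where
\beq
\Lambda=\int_0^T\lambda_{\max}(\cL_t1)\,dt .
\eeq
For unital dynamics $\Lambda=0$.

During pure dephasing, with $\cD=\cD[P]=-\frac12[P,[P,\,\cdot\,]]$,
\beq
\frac d{dt}\tr EU=2\Gamma\tr E\Delta,\qquad
\Delta=\frac d{d\epsilon}U(\rho+\epsilon\cD\rho)\Big|_{\epsilon=0}-\cD U(\rho).
\eeq
Combining the two kinds of step, we have in the limit of short slots
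\beq\label{total}
2\Gamma\int_0^T\tr E\Delta\,dt\leq p\,(d-1+d\Lambda).
\eeq

To compute $\Delta$, put $S=A+B$ and $K=S^{-1}B$. Completing the square shows that, for any matrix $M$,
\beq\label{square}
M^\dagger AM+(1-M)^\dagger B(1-M)-A:B=(M-K)^\dagger S(M-K).
\eeq
In particular, the first variation of $A:B$ is $K^\dagger\delta A\,K+(1-K)^\dagger\delta B\,(1-K)$. Now conjugate $A$ and $B$ by $e^{i\theta\mathbf P}$, where $\mathbf P=P\otimes1+1\otimes P$, and keep $M$ fixed at the value of $K$ for $\theta=0$. Differentiate (\ref{square}) twice at $\theta=0$ and take the partial trace. The left side becomes $2\Delta$, because $A''=2\cD\rho\otimes1$, $B''=1\otimes2\cD\rho$ and $\tr_2(A:B)''=2\cD U$. Hence
\beq
\Delta=\tr_2\left([\mathbf P,K]^\dagger\,S\,[\mathbf P,K]\right).
\eeq
In the eigenbasis of $\rho$ the matrix $K$ is diagonal, with entries $K_{ik}=\lambda_k/(\lambda_i+\lambda_k)$. For any vector $f$,
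\beq
\langle f|\Delta|f\rangle=\sum_{i,k,l}(\lambda_i+\lambda_k)\Big|\sum_j(P_{ij}\delta_{kl}+\delta_{ij}P_{kl})(K_{jl}-K_{ik})f_j\Big|^2 .
\eeq
Define
\beq
R_{ij}=P_{ij}\frac{\lambda_i-\lambda_j}{\lambda_i+\lambda_j},\qquad y_{ij}=R_{ij}f_j,\qquad
Y_{ik}=\sum_jy_{ij}\frac{\lambda_i+\lambda_j}{\lambda_k+\lambda_j},
\eeq
so that $y_{ii}=0$ and $Y_{ii}=(Rf)_i$. Keep only the terms with $l=k$ and those with $l=i\neq k$, and exchange the names of $i$ and $k$ in the latter. This gives
\beq\label{kept}
\langle f|\Delta|f\rangle\geq\sum_{i,k}\left[\frac{\lambda_k^2|Y_{ik}|^2}{\lambda_i+\lambda_k}+\frac{\lambda_i+\lambda_k}4|y_{ik}|^2\right].
\eeq
Fix $i$. The term $k=i$ equals $\lambda_i|Y_{ii}|^2/2$. By the inequality of arithmetic and geometric means, the remaining terms add up to at least
\beq
\re\sum_k\lambda_ky_{ik}^*Y_{ik}=\sum_{j,k}y_{ik}^*y_{ij}\left[\frac{\lambda_i}2+\frac{\lambda_j\lambda_k}{\lambda_j+\lambda_k}\right]\geq\frac{\lambda_i}2|Y_{ii}|^2 .
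\eeq
The last step holds because $\lambda_j\lambda_k/(\lambda_j+\lambda_k)=\int_0^\infty\lambda_je^{-\lambda_jx}\lambda_ke^{-\lambda_kx}dx$ is a positive semidefinite matrix. Summing over $i$ in (\ref{kept}), we obtain the operator inequality
\beq\label{key}
\Delta\geq R^\dagger\rho R .
\eeq

The same matrix $R$ isolates the anomalous part of the weak value. Indeed
\beq
P\rho=W+R^\dagger\rho,\qquad W_{ij}=P_{ij}\frac{2\lambda_i\lambda_j}{\lambda_i+\lambda_j}.
\eeq
Schur's product theorem, applied to $P$ and to $Q$, shows that $0\leq W\leq\rho$. The contribution of $W$ to (\ref{tau}) therefore lies in $[0,T]$. For the rest, the Cauchy--Schwarz inequality and (\ref{key}) give $|\tr ER^\dagger\rho|^2\leq p\tr E\Delta$. Integrating over time and using (\ref{total}), we conclude that \emph{for $d$ levels, with any $\cL_t$ and any pre- and post-selection, however rare,}
\beq\label{dim}
X\leq\sqrt{\frac{(d-1+d\Lambda)\,T}{2\Gamma}} .
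\eeq

A second bound involves $p$ in place of $d$ and $\Lambda$. With $Z=2P-1$, the dephasing term equals $\frac\Gamma2(Z\rho Z-\rho)$. It describes kicks by the unitary $Z$, whose number has a Poisson distribution $\pi_n$ of mean $n_0=\Gamma T/2$, whatever $\cL_t$ may be. Let $x_n\leq1$ be the success probability given $n$ kicks, and let $\bar n$ be the mean number of kicks given success. The Dyson series in the kicks gives
\beq
p=\sum_n\pi_nx_n,\qquad p\,\bar n=\sum_nn\pi_nx_n=\frac\Gamma2\int_0^T\tr EZ\rho Z\,dt .
\eeq
Since $|\tr EZ\rho|^2\leq p\tr EZ\rho Z$, we have $|\tau_w-T/2|^2\leq\bar nT/2\Gamma$. By Jensen's inequality, $p\,\xi^{\bar n}\leq\sum_n\pi_n\xi^n=e^{n_0(\xi-1)}$ for $\xi\geq1$. If $\bar n>n_0$ we take $\xi=\bar n/n_0$. It follows that \emph{in any dimension}
\beq\label{prob}
\Big|\tau_w-\frac T2\Big|\leq\sqrt{\frac{n_pT}{2\Gamma}},\qquad\text{where}\quad
n_p\ln\frac{n_p}{n_0}-n_p+n_0=\ln\frac1p,\quad n_p\geq n_0 .
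\eeq
For fixed $\Gamma T$ and $p\to0$, one has $n_p\sim\ln(1/p)/\ln\ln(1/p)$.

One family of amplitudes shows how tight (\ref{dim}) and (\ref{prob}) are. Like the time translation machine of \cite{AAPV}, it superposes evolutions with coefficients of alternating sign. Use $N$ equal periods of pure dephasing separated by unitary pulses. Let $\varphi_j$ be the random phase of period $j$, and put $z_j=e^{-i\varphi_j}$. The $z_j$ are independent, with mean $\eta=e^{-\Gamma T/N}$. Let $e_n$ be the $n$th elementary symmetric polynomial in the variables $z_j-\eta$. These polynomials are orthogonal under the noise average, and
\beq
\|e_n\|^2\equiv\langle|e_n|^2\rangle=\binom Nn(1-\eta^2)^n,\qquad
\sum_jz_j\frac{\partial e_n}{\partial z_j}=ne_n+\eta(N-n+1)e_{n-1}.
\eeq
Suppose that the amplitude is proportional to
\beq\label{family}
a=\sum_{n=0}^mg_n\frac{e_n}{\|e_n\|},\qquad g_n\ \text{real},\quad\sum_ng_n^2=1 .
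\eeq
In (\ref{noise}) we have $i\partial_V=(T/N)\sum_jz_j\partial/\partial z_j$, so
\beq
\tau_w=\frac TN\sum_{n=1}^m\left[ng_n^2+\eta\,g_{n-1}g_n\sqrt{\frac{n(N-n+1)}{1-\eta^2}}\right].
\eeq
Take $g_n=(-1)^n/\sqrt l$ for $m-l<n\leq m$, and $g_n=0$ otherwise. For fixed $\Gamma$ and $T$, and $m/N\to0$,
\beq\label{value}
\tau_w=-(1+o(1))\sqrt{\frac T{2\Gamma}}\;\frac1l\sum_{n=m-l+2}^m\sqrt n\;+\;O(mT/N).
\eeq
The factor $l^{-1}\sum\sqrt n$ equals $\sqrt m/2$ for $l=2$. It equals $(1-o(1))\sqrt m$ for $l=\lceil\sqrt m\,\rceil$ and large $m$.

We first realize (\ref{family}) with $2m+1$ levels $|0\rangle,\dots,|2m\rangle$, where $P$ projects onto the odd levels. Consider expressions of the form
\beq\label{word}
\langle2m|G_Ne^{-i\varphi_NP}G_{N-1}\cdots G_1e^{-i\varphi_1P}G_0|0\rangle
\eeq
with arbitrary lower triangular matrices $G_j$. Up to constant factors, each of them is a limit of amplitudes with unitary pulses. To see this, perturb the $G_j$ to make them invertible. Move their diagonal factors to the left, where they give a constant. We may then write $G_j=e^{F_j}$ with $F_j$ strictly lower triangular. Put $C=\operatorname{diag}(1,\epsilon,\dots,\epsilon^{2m})$ and use the unitary pulses $\exp(CF_jC^{-1}-C^{-1}F_j^\dagger C)$. As $\epsilon\to0$,
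\beq
C^{-1}\exp(CF_jC^{-1}-C^{-1}F_j^\dagger C)\,C=\exp(F_j-C^{-2}F_j^\dagger C^2)\to G_j .
\eeq
Since $C$ commutes with $P$, the physical amplitude divided by $\epsilon^{2m}$ converges to (\ref{word}) as a polynomial in the $z_j$.

Now let $J_1=\sum_{j<m}|2j+1\rangle\langle2j|$, $J_2=\sum_{j<m}|2j+2\rangle\langle2j+1|$ and $J=J_2J_1$. Surround each period by lower triangular matrices as follows:
\beq
(Q-\eta J+J_2)\,e^{-i\varphi_jP}\,(Q+J_1)=Q+(z_j-\eta)J .
\eeq
On the even levels, the product over all periods is $\sum_ne_nJ^n$. Preceding it by $\sum_ng_nJ^{m-n}/\|e_n\|$ makes (\ref{word}) equal to (\ref{family}).

Let $\tau_{\min}(d)$ be the infimum of $\re\tau_w$ over all projectors, unital dynamics and selections in dimension $d$. Equations (\ref{dim}) and (\ref{value}) show that \emph{for every $d\geq3$ and all $\Gamma$ and $T$, with $m=\lfloor(d-1)/2\rfloor$,}
\beq\label{two}
\frac12\sqrt{\frac{mT}{2\Gamma}}\leq-\tau_{\min}(d)\leq\sqrt{\frac{(d-1)T}{2\Gamma}} .
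\eeq
The two sides differ by a factor of at most $2\sqrt3$. For large $d$ the prefactor $\frac12$ can be replaced by $1-o(1)$, which leaves a factor $\sqrt2$. In particular, no bound independent of both $T$ and $p$ exists once there are three levels.

To control the success probability, we realize (\ref{family}) with $N$ spins instead. Let $P$ project the first spin onto $|1\rangle$, and use swap pulses to bring spin $j$ to the first place during period $j$. Write $a=\sum_Ia_I\prod_{j\in I}z_j$, where $I$ runs over subsets of the spins, and put $\|a\|_1=\sum_I|a_I|$. Let $|I\rangle$ be the state in which exactly the spins of $I$ are in $|1\rangle$. Pre-select the state with components $(|a_I|/\|a\|_1)^{1/2}$ on the $|I\rangle$, and post-select the same state with the signs of the $a_I$ inserted. The amplitude is then $a/\|a\|_1$. Since $\|e_n\|_1\leq2^n\binom Nn$, the Cauchy--Schwarz inequality gives
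\beq
\frac1p=\|a\|_1^2\leq\sum_{n=0}^m\binom Nn\frac{4^n}{(1-\eta^2)^n}\leq\left[\frac{4eN}{m(1-\eta^2)}\right]^m .
\eeq
Take $N=\lceil m\ln m\rceil$ and $l=\lceil\sqrt m\,\rceil$. Then $\ln(1/p)\leq(1+o(1))\,m\ln m$, while (\ref{value}) gives $\tau_w\sim-\sqrt{mT/2\Gamma}$. This matches (\ref{prob}), including the constant. \emph{For fixed $\Gamma$ and $T$, over all systems, dynamics and selections that succeed with probability at least $p$,}
\beq\label{law}
\inf\re\tau_w\;\sim\;-\sqrt{\frac T{2\Gamma}\,\frac{\ln(1/p)}{\ln\ln(1/p)}}\qquad(p\to0).
\eeq

\section{Conclusion}

Dissipation at zero temperature does not forbid a vanishing dwell time, but dephasing limits how far the dwell time can leave the classical interval. For a spin-$\frac12$ the exact limit is $(1-p)/2\Gamma$, which is less than half a dephasing time. At positive temperature the bath also keeps repopulating the barrier state, and zero time tunneling is excluded for every drive and every selection once $qT>3/\gamma_1+1/2\Gamma$. In this form the conclusion of Bhattacharya and Roy holds well beyond the case they considered.

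A third level allows negative dwell times that grow as $\sqrt T$. Under unital dynamics, however, no system of fixed dimension can make them diverge at fixed $T$ by making the post-selection rare. When the dimension is free, any nonzero dephasing rate replaces the $p^{-1/2}$ growth of closed systems by the much slower law (\ref{law}).

Two constants are not determined here. For a spin with unital dynamics, the infimum of the real part alone lies between $-1/4\Gamma$ and $-3/20\Gamma$. For $d\geq3$, the coefficient of $\sqrt{dT/\Gamma}$ is known only within the limits (\ref{two}). All the bounds assume a Markovian environment, and their extension to baths with memory is left for future work.

\begin{thebibliography}{99}
\bibitem{Ramos}R. Ramos, D. Spierings, I. Racicot and A. M. Steinberg (2020); Nature {\bf 583}, 529.
\bibitem{Thompson}K. Thompson, K. Li, D. Angulo, V.-M. Nixon, J. Sinclair, A. V. Sivakumar, H. M. Wiseman and A. M. Steinberg (2023); arXiv:2310.00432.
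\bibitem{Angulo}D. Angulo, K. Thompson, V.-M. Nixon, A. Jiao, H. M. Wiseman and A. M. Steinberg (2024); arXiv:2409.03680.
\bibitem{AAV}Y. Aharonov, D. Z. Albert and L. Vaidman (1988); Phys. Rev. Lett. {\bf 60}, 1351.
\bibitem{Steinberg}A. M. Steinberg (1995); Phys. Rev. Lett. {\bf 74}, 2405.
\bibitem{AER}Y. Aharonov, N. Erez and B. Reznik (2003); J. Mod. Opt. {\bf 50}, 1139.
\bibitem{Pang}S. Pang and T. A. Brun (2015); arXiv:1504.07718.
\bibitem{BR}S. Bhattacharya and S. Roy (2012); arXiv:1209.0299.
\bibitem{Davies}P. C. W. Davies (2009); Phys. Rev. A {\bf 79}, 032103.
\bibitem{CM}P. Caldirola and E. Montaldi (1979); Nuovo Cimento B {\bf 53}, 291.
\bibitem{Bhatt}S. Bhattacharya (2013); arXiv:1310.7338.
\bibitem{Shikano}Y. Shikano and A. Hosoya (2010); J. Phys. A {\bf 43}, 025304.
\bibitem{Thomas}M. Thomas and A. Romito (2012); Phys. Rev. B {\bf 86}, 235419.
\bibitem{Zhu}X. Zhu and Y.-X. Zhang (2015); arXiv:1505.01911.
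\bibitem{Ferraz}L. Ballesteros Ferraz, J. Martin and Y. Caudano (2023); arXiv:2308.00722.
\bibitem{Franquet}A. Franquet and Yu. V. Nazarov (2016); arXiv:1608.06858.
\bibitem{Grabarits}A. Grabarits, B. Bhattacharjee and A. del Campo (2026); arXiv:2612.17531.
\bibitem{Zhou}S. Zhou (2024); arXiv:2402.18765, Theorem 4.
\bibitem{Bonifacio}R. Bonifacio (1999); Nuovo Cimento B {\bf 114}, 473.
\bibitem{Wiseman}H. M. Wiseman (2002); Phys. Rev. A {\bf 65}, 032111.
\bibitem{Gammelmark}S. Gammelmark, B. Julsgaard and K. M{\o}lmer (2013); Phys. Rev. Lett. {\bf 111}, 160401.
\bibitem{Buttiker}M. B\"uttiker (1983); Phys. Rev. B {\bf 27}, 6178.
\bibitem{Dressel}J. Dressel and A. N. Jordan (2012); Phys. Rev. A {\bf 85}, 012107.
\bibitem{Hecht}M. O. Hecht, K. Saurav, E. Vlachos, D. A. Lidar and E. M. Levenson-Falk (2024); arXiv:2408.15926.
\bibitem{Tamer}U. Tamer, S. Zeytinoglu and O. E. Mustecaplioglu (2026); arXiv:2609.21501.
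\bibitem{AD}W. N. Anderson and R. J. Duffin (1969); J. Math. Anal. Appl. {\bf 26}, 576.
\bibitem{Ando}T. Ando (1979); Linear Algebra Appl. {\bf 26}, 203.
\bibitem{AAPV}Y. Aharonov, J. Anandan, S. Popescu and L. Vaidman (1990); Phys. Rev. Lett. {\bf 64}, 2965.
\end{thebibliography}
\end{document}
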